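\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[An Order Barrier for A-Stable Approximations]
{An Order Barrier for A-Stable\\ Approximations with Real Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 65L20, 41A20; Secondary 31A05, 65L06}

\begin{abstract}
The highest order to which $e^z$ can be approximated by an A-acceptable
rational function of degree~$s$, with all its poles real, is determined
asymptotically.  It equals $\kappa s+o(s)$, where
$\kappa=(4/\pi)\max_{0\le t\le1}\sqrt{1-t^2}\,\arctan t=0.55804\ldots$.  The
classical barrier for real poles, which takes no account of stability,
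is~$s+1$.  The new constant is attained by L-acceptable approximations with a
single pole.  In consequence, the least number of stages of an A-stable
Runge--Kutta method of order~$p$ with real eigenvalues is asymptotic
to~$p/\kappa$.  L-stable singly diagonally implicit methods of every order are
also constructed.
\end{abstract}

\maketitle

\section{Introduction}

Rational approximations to the exponential function have a large literature
(see Hairer and Wanner \cite[Chapter~IV]{HW} and Iserles and
N{\o}rsett~\cite{IN}).  Much of it comes from the numerical solution of stiff
differential equations.  A step of an $s$-stage Runge--Kutta or Rosenbrock
method, applied to a scalar linear equation, replaces~$e^z$ by a rational
function~$R(z)$ of degree at most~$s$.  If the method has order~$p$ and is
A-stable, then
\begin{equation}
\label{eq:basic}
R(z)=e^z+O(z^{p+1}),\qquad\qquad |R(z)|\le1\quad\text{for }\re z\le0.
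\end{equation}
When the poles of~$R$ may lie anywhere, the second requirement costs nothing.
The diagonal Pad\'e approximant satisfies it, and has the maximum order~$2s$.

But there is a strong practical preference for {\em real\/} poles, and above
all for a single real pole, since one real matrix factorization then serves
for the entire step.  The diagonally implicit, singly implicit, and Rosenbrock
methods all have real poles.  N{\o}rsett and Wolfbrandt~\cite{NW} showed in
1977 that real poles force $p\le s+1$.  This bound is attained if stability is
disregarded.  The next year, in the paper that introduced order stars, Wanner,
Hairer, and N{\o}rsett~\cite{WHN} showed that a single-pole approximation of
order $s+1$ can satisfy~(\ref{eq:basic}) only if $s$ is $1,2,3$, or~$5$.
Beyond this, our knowledge has come mostly from low degrees.  The tables in
\cite[\S\,IV.6]{HW} list stable single-pole approximations of order~$s$ for
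$s\le6$ and $s=8$.  Distinct real poles were examined by Keeling~\cite{Keeling}
and Orel~\cite{Orel}.  A-stable diagonally implicit methods are surveyed
in~\cite{KC}, and numerical searches have produced examples of order up to
eight~\cite{AK}.

These results leave open how the attainable order grows with~$s$.  They would
be consistent with stability costing only a bounded number of orders.  It is
shown here that the cost is a fixed fraction of the degree, about $44$ per
cent.  The attainable order is $\kappa s+o(s)$ for an explicit constant
$\kappa=0.55804\ldots$, and asymptotically nothing is gained by allowing the
real poles to be distinct.  We know of no earlier upper bound with slope less
than unity.

The proof of the barrier uses potential theory in place of the counting of
fingers in an order star.  When $z$ is rescaled by~$s$, the functions
$Re^{-z}$ and $1-Re^{-z}$ have limiting logarithmic potentials, and the
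minimum of the two turns out to be subharmonic away from the poles.  This
device is taken from the approach of Eremenko and Sodin~\cite{ES} to value
distribution theory; the form of it needed here will be proved in full.  The
reality of the poles enters through a reflection argument.

The main result is Theorem~\ref{thm:main}, the upper bound in which is proved
in Section~\ref{sec:key}.  Approximations that attain the bound are built in
Section~\ref{sec:single}.  In Section~\ref{sec:RK} they are realized by
Runge--Kutta methods.

\section{Key results}
\label{sec:key}

All rational functions will have real coefficients.  Such a function has
{\em degree at most~$s$\/} if its numerator and denominator do.  It has
{\em order at least~$p$\/} if the first condition in~(\ref{eq:basic}) holds,
and is {\em A-acceptable\/} if the second does.  If moreover $R(\infty)=0$, it
is {\em L-acceptable}.

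\begin{definition}
For each $s\ge1$, $p(s)$ is the greatest order of an A-acceptable rational
function of degree at most~$s$, all poles of which are real.  The
constant~$\kappa$ is the maximum on $[0,1]$ of
\[
K(t)=\frac4\pi\sqrt{1-t^2}\,\arctan t .
\]
It is attained at the unique root $t_0=0.66349\ldots$ of
$t\arctan t=(1-t^2)/(1+t^2)$ in that interval.
\end{definition}

\begin{theorem}
\label{thm:main}
As $s\to\infty$, $p(s)=\kappa s+o(s)$.  The same is true if only L-acceptable
functions with a single pole are admitted.
\end{theorem}

\begin{remark}
In particular, for each fixed~$j$ there are only finitely many degrees~$s$ in
which an A-acceptable approximation with real poles has order $s-j$ or more.
The proof uses compactness, and does not supply a list of these degrees.
\end{remark}

The rest of this section is devoted to the upper bound.  Some notation is
needed.  The variable is $z=x+iy$, and `the axis' is the imaginary axis, with
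coordinate~$y$.  A function~$f$ is {\em symmetric\/} if $f(\bar z)=f(z)$.  Its
two reflections in the axis are
\[
f_\pm(x+iy)=f(\pm|x|+iy).
\]
The {\em charge\/} of a difference of subharmonic functions is $(2\pi)^{-1}$
times its distributional Laplacian.

The following compactness theorem will be used repeatedly
\cite[Theorem~4.1.9]{Hormander}.  A sequence~$u_n$ of subharmonic functions on
a domain, if locally uniformly bounded above, either tends locally uniformly
to~$-\infty$, or has a subsequence converging in $L^1_{\rm loc}$ to a
subharmonic function~$u$.  Along that subsequence,
\begin{equation}
\label{eq:hartogs}
\limsup_{n\to\infty}\,\sup_X\,(u_n-g)\le\sup_X\,(u-g)
\end{equation}
for every compact set~$X$ and continuous function $g$ on~$X$.  Also, a
subharmonic function~$T\not\equiv-\infty$ on~$\mathbb{C}$ that is bounded
above by a multiple of $\log(2+|z|)$ has a finite charge~$\mu$, and
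\cite[\S\,4.2]{HK}
\begin{equation}
\label{eq:riesz}
T(z)={\rm const}+\int\log\frac{|z-\zeta|}{1+|\zeta|}\,d\mu(\zeta).
\end{equation}

For $\zeta$ off the axis, $\omega_\zeta$ denotes the harmonic measure
$\pi^{-1}|\re\zeta|\,|iy-\zeta|^{-2}\,dy$; and for $\zeta$ on the axis, the
unit mass at~$\zeta$.  In either case
\begin{equation}
\label{eq:sweep}
\log|iy-\zeta|=\int\log|y-t|\,d\omega_\zeta(t).
\end{equation}
The measure $\hat\mu=\int\omega_\zeta\,d\mu(\zeta)$ is obtained by sweeping
$\mu$ onto the axis.

Finally, for any $b>0$ the interval $(-b,b)$ will be given the weight
$k(y)=b/\sqrt{b^2-y^2}$, and divided into
\[
I_0=\{\,|y|\le b/\sqrt2\,\},\qquad I_1=\{\,b/\sqrt2<|y|<b\,\}.
\]
If $a>0$ and $\rho=\sqrt{a^2+b^2}$, the integral of $k\,d\omega_a$ over
$b\sin\phi<|y|<b$ equals $(2b/\pi\rho)\arctan[(a/\rho)\cot\phi]$.  Therefore
\begin{equation}
\label{eq:integrals}
\int_{I_0}k\,dy=\int_{I_1}k\,dy,\qquad
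\int_{I_0\cup I_1}k\,d\omega_a=\frac b\rho,\qquad
2\int_{I_1}k\,d\omega_a=K\Bigl(\frac a\rho\Bigr).
\end{equation}

Two facts about subharmonic functions come first.

\begin{theorem}
\label{thm:min}
If $U,V$ are symmetric subharmonic functions on\/~$\mathbb{C}$, neither
identically\/~$-\infty$, then the restriction to\/~$\mathbb{R}$ of the charge
of\/ $\min(U,V)$ is non-negative.
\end{theorem}

\begin{remark}
The example $U=y$, $V=-y$ shows that symmetry is needed.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $M=\max(U,V)$, $f_1=M-U$, and $f_2=M-V$.  Then $f_j\ge0$ and $f_1f_2=0$
almost everywhere, $\min(U,V)=M-f_1-f_2$, and the charge of each~$f_j$ is at
most that of~$M$.  Let $\tau_j$ be the restriction to~$\mathbb{R}$ of the
positive part of the charge of~$f_j$, and let $\eta_j$ be the remainder of
that charge.  It suffices to show that $\tau_1,\tau_2$ are mutually singular.

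Suppose instead that $\tau=\min(\tau_1,\tau_2)\neq0$.  Each $|\eta_j|$ is
singular with respect to~$\tau$.  By the differentiation theorem for Radon
measures, $\tau$-almost every point~$x_0$ is the center of disks~$D_r$ such
that as $r\to0$,
\[
\tau_j(D_r)=O(\tau(D_r)),\qquad |\eta_j|(D_r)=o(\tau(D_r)),\qquad
r=O(\tau(D_r)).
\]
Fix such a point.  There is a sequence $r\to0$ on which
$\tau(D_{4r})\le16\,\tau(D_r)$, since otherwise $\tau(D_r)$ would be $O(r^2)$.

Along this sequence consider $f_j(x_0+rz)/\tau(D_r)$, for $|z|<4$.  Its charge
has bounded total variation.  Up to a part of total variation $o(1)$, the
charge is positive, lies on~$\mathbb{R}$, and gives mass at least~$1$ to the
unit disk.  By Jensen's formula the means $m_j(t)$ of the function over the
circles $|z|=t$ satisfy $|m_j(t)-m_j(1)|\le C|\log t|$.  So after division by
$1+m_j(1)$ the functions are bounded in~$L^1$ and have bounded charges, and a
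subsequence converges in $L^1_{\rm loc}$ and almost everywhere.

The limit~$f_j^*$ is non-negative, symmetric, and harmonic off~$\mathbb{R}$.
It is not zero.  For if $m_j(1)$ stays bounded its charge is nonzero, and if
$m_j(1)\to\infty$ its circular means equal unity.  By symmetry and the minimum
principle, $f_j^*>0$ throughout the upper half-disk, for both $j=1,2$.  This
contradicts $f_1^*f_2^*=0$.
\end{proof}

\begin{theorem}
\label{thm:tip}
Let $\nu$ be a finite positive measure on\/ $[0,\infty)$, and let
\begin{equation}
\label{eq:q}
q(z)=\int_{[0,\infty)}\log\frac{|z-a|}{1+a}\,d\nu(a).
\end{equation}
Let $T$ be a symmetric subharmonic function on\/~$\mathbb{C}$, with
charge~$\mu$.  If $T\le q_-$ everywhere, with equality at a point $ib$, $b>0$,
then
\[
\int_{|y|<b}k\,d\hat\mu\le\int_{|y|<b}k\,d\hat\nu .
\]
\end{theorem}

\begin{proof}
The function $q_-$ is harmonic off the axis, and locally Lipschitz off the
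origin.  So $T-q_-$ is non-positive and subharmonic in each open half-plane.
Let $h(y)\le0$ be its value at~$iy$.  For small~$r$, harmonic majorization
gives
\[
(T-q_-)(z)\le\int_{b-r}^b h\,d\omega_z,\qquad x\ne0.
\]
If $|z-ib|=r$ and $|x|\ge r/2$, the density of~$\omega_z$ on $(b-r,b)$ is at
least $1/8\pi r$.  But the mean of $T-q_-$ over the circle $|z-ib|=r$ is at
least $-Cr$, because $T$ is subharmonic and $h(b)=0$.  Hence
\begin{equation}
\label{eq:flat}
\int_{b-r}^b|h|\,dy=O(r^2).
\end{equation}

For $\beta>0$ let $P_\beta(y)=\beta/\bigl(\pi|y|\sqrt{y^2-\beta^2}\,\bigr)$ if
$|y|>\beta$, and zero otherwise.  This is the arcsine probability density in
the variable~$1/y$.  Its potential
$J_\beta(t)=\int\log|y-t|\,P_\beta(y)\,dy$ equals
$\log\bigl(\beta+\sqrt{\beta^2-t^2}\,\bigr)$ if $|t|\le\beta$, and $\log|t|$
otherwise.  Accordingly, for $\beta<b$,
\begin{equation}
\label{eq:abel}
J_b(t)-J_\beta(t)
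=\int_\beta^b\frac{\mathbf{1}_{\{|t|<c\}}}{\sqrt{c^2-t^2}}\,dc .
\end{equation}
On $|y|>b$ one has $P_b\ge P_\beta$.  It follows from (\ref{eq:riesz})
and~(\ref{eq:sweep}), and the evenness of~$h$, that
\begin{equation}
\label{eq:compare}
\int(J_b-J_\beta)\,d(\hat\mu-\hat\nu)=\int h\,(P_b-P_\beta)\,dy
\le2\int_\beta^b|h|\,P_\beta\,dy .
\end{equation}
By~(\ref{eq:flat}), the average of the right side over $b-r<\beta<b-r/2$ is
$O(r^{3/2})$.  So it is $o(b-\beta)$ along some sequence $\beta\uparrow b$.
Divide (\ref{eq:compare}) by $b-\beta$ and pass to the limit,
using~(\ref{eq:abel}).  The $\hat\nu$ term tends to
$b^{-1}\int_{|y|<b}k\,d\hat\nu$, since $\hat\nu$ has a continuous density away
from the origin.  Fatou's lemma, applied to the $\hat\mu$ term, gives the
result.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Suppose that for a sequence $s\to\infty$ there are A-acceptable functions~$R$
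of degree at most~$s$, with real poles and order at least~$\lambda s$, where
$\lambda>0$.  It must be shown that $\lambda\le\kappa$.  Subsequences will be
taken without comment.

\smallskip
{\em Rescaling.}
Let
\[
S(z)=R(sz)\,e^{-sz},\qquad F(z)=1-S(z).
\]
The poles of~$S$ are positive.  List them with multiplicity as
$a_1,\dots,a_s$, filling out the list with~$\infty$ if necessary, and let
$Q(z)=\prod_j(a_j-z)/(1+a_j)$.  A factor with $a_j=\infty$ is read as unity.
The measures $s^{-1}\sum_j\delta_{a_j}$ converge weakly to a probability
measure~$\nu$ on $[0,\infty]$.  Then $s^{-1}\log|Q|$ converges to the
function~$q$ of~(\ref{eq:q}), in $L^1_{\rm loc}$, and locally uniformly on
$\mathcal{D}=\mathbb{C}\setminus[0,\infty)$.  Any mass of~$\nu$ at~$\infty$
will henceforth be discarded.  One has
\begin{equation}
\label{eq:blaschke}
|R(sz)\,Q(z)|\le|Q(-|x|+iy)|\le(1+|z|)^s .
\end{equation}
For $x\le0$ this is A-acceptability, and for $x>0$ it is the maximum principle
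applied to $R(sz)Q(z)/Q(-z)$.

The subharmonic functions $s^{-1}\log|QF|$ and $s^{-1}\log|QS|$ are therefore
locally uniformly bounded above.  At $z=2+2i$, (\ref{eq:blaschke}) gives
$|S|\le(3e^{-2})^s$, so that $F\to1$ there.  Hence $s^{-1}\log|F|$ converges
in $L^1_{\rm loc}$ to a symmetric function~$u$, with $u+q$ subharmonic
on~$\mathbb{C}$.  In particular, $u$ is subharmonic on~$\mathcal{D}$.

\smallskip
{\em The effect of stability.}
On the axis $|S|\le1$, so for $\eta>0$ the function $F+\eta$ has positive real
part there.  Let $\varphi\ge0$ be a smooth function of compact support, even
in~$x$.  Green's formula and the Cauchy--Riemann equations give
\[
\iint_{x<0}\log|F+\eta|\;\Delta\varphi\,dx\,dy
=2\pi\sum\varphi(\zeta)-\int\varphi(iy)\,d\arg\bigl(F(iy)+\eta\bigr),
\]
the sum being over the zeros of $F+\eta$ in the left half-plane.  Since the
argument lies between $\pm\pi/2$, an integration by parts bounds the last
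integral in terms of~$\varphi$ alone.  Now $F$ has a zero of some order
$m>\lambda s$ at the origin.  As $\eta\to0$, $m$~zeros of $F+\eta$ approach
the origin from equally spaced directions, at least $m/2-1$ of them from
within the left half-plane.  Letting $\eta\to0$, dividing by~$s$, and letting
$s\to\infty$ shows that
\begin{equation}
\label{eq:left}
\text{the charge of $u_-$ is at least }\lambda\delta_0 .
\end{equation}
The same argument in the right half-plane, with $\varphi$ supported
off~$\mathbb{R}$, shows that
\begin{equation}
\label{eq:right}
\text{the charge of $u_+$ is non-negative off }\mathbb{R}.
\end{equation}

By~(\ref{eq:left}), $u\le\lambda\log|z|+O(1)$ in a left half-disk about the
origin.  Also $u\le|x|$ in the left half-plane, where $|F|\le1+e^{s|x|}$.
Both bounds extend to the nonzero points of the axis, because the value of a
subharmonic function at a point is the limit of its means over half-disks.

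Let $\Omega$ be the open subset of~$\mathcal{D}$ on which $u<0$.
By~(\ref{eq:hartogs}), $S\to1$ locally uniformly on~$\Omega$.  So
$s^{-1}\log|S|$ also has a symmetric limit~$v$, with $v+q$ subharmonic
on~$\mathbb{C}$, and
\begin{equation}
\label{eq:v}
v=0\ \text{ on }\Omega,\qquad\qquad v+q+x\le q_-\ \text{ on }\mathbb{C}.
\end{equation}
The inequality comes from~(\ref{eq:blaschke}), and holds everywhere since both
sides are subharmonic.  If $iy\in\Omega$, differentiating it with respect
to~$x$ at $x=0^+$ yields $1\le\int2a(a^2+y^2)^{-1}d\nu(a)\le1/|y|$.  There is
consequently a largest $b\in(0,1]$ such that $iy\in\Omega$ for $0<|y|<b$.
Because $\Omega$ is open, $u(ib)=0$; and by~(\ref{eq:v}) and upper
semicontinuity, $v(ib)=0$.

\smallskip
{\em The minimum of the two potentials.}
Let $w=\min(u,v)$.  This function is subharmonic on~$\mathcal{D}$, for the
following reason.  Let $w_1$ be the limit on~$\mathcal{D}$ of
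$s^{-1}\log|S'|$.  Since $S'=-F'$, Cauchy's estimate and~(\ref{eq:hartogs})
give $w_1\le w$.  At a point~$z_0$ where $w_1=w$, the sub-mean inequality
for~$w$ follows from that for~$w_1$.  If instead $w_1(z_0)<c<w(z_0)$, then on
a disk about~$z_0$ each of $S,F$ differs by $O(e^{cs})$ from a constant, which
may depend on~$s$.  So $\max(u,c)$ and $\max(v,c)$ are constant on the disk.
Both constants exceed~$c$, so $u$, $v$, and~$w$ are constant there.  In either
case the upper semicontinuous function~$w$ has the local sub-mean property
at~$z_0$.

Now let
\[
T=w+q+x=\min(u+q,\,v+q)+x .
\]
Its charge~$\mu$ is non-negative on~$\mathcal{D}$ by what was just shown, and
on~$\mathbb{R}$ by Theorem~\ref{thm:min}.  So $T$ is subharmonic
on~$\mathbb{C}$, once it is suitably defined on $[0,\infty)$.  Moreover
$T\le q_-$ by~(\ref{eq:v}), with equality at~$ib$.  Theorem~\ref{thm:tip}
therefore applies.

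\smallskip
{\em Counting charge on the axis.}
The restriction to the axis of the charge of $\log\bigl|\pm|x|+iy-\zeta\bigr|$
is $-\omega_\zeta$ if $\pm\re\zeta>0$, and $+\omega_\zeta$ otherwise.
By~(\ref{eq:riesz}), the charges of $T_\pm$ on the axis are at most~$\hat\mu$.
That of~$q_-$ is~$\hat\nu$; that of~$q_+$ is $-\hat\nu$, away from the origin;
and that of~$|x|$ is $dy/\pi$.  But
\[
w_-=T_--q_-+|x|,\qquad\qquad w_+=T_+-q_+-|x|,
\]
and $w=u$ on~$\Omega$.  The set~$\Omega$ contains a left half-disk about the
origin, and a neighborhood of each point $iy$ with $0<|y|<b$.  So
(\ref{eq:left}) and~(\ref{eq:right}) imply
\[
\hat\mu\ge\lambda\delta_0+\hat\nu-\frac{dy}\pi\ \text{ on }I_0,\qquad\qquad
\hat\mu\ge\frac{dy}\pi-\hat\nu\ \text{ on }I_1 .
\]
Integrate these against~$k$ and add.  The terms in~$dy$ cancel,
by~(\ref{eq:integrals}).  With Theorem~\ref{thm:tip}, the result is
\[
\lambda+\int_{I_0}k\,d\hat\nu-\int_{I_1}k\,d\hat\nu
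\le\int_{I_0\cup I_1}k\,d\hat\nu .
\]
Hence, by~(\ref{eq:integrals}) again,
\[
\lambda\le2\int_{I_1}k\,d\hat\nu
=\int K\Bigl(\frac a{\sqrt{a^2+b^2}}\Bigr)\,d\nu(a)\le\kappa .\qedhere
\]
\end{proof}

\section{Single-pole approximations}
\label{sec:single}

Equality at the end of the preceding proof requires that $\nu$ be a unit mass
at a point~$a$ with $a/\sqrt{a^2+b^2}=t_0$.  It also suggests that
$dy/\pi-\omega_a$ should change sign where $I_0$ meets~$I_1$.  Throughout this
section, accordingly,
\[
\rho=\frac{2t_0}{1+t_0^2},\qquad a=t_0\,\rho=0.6113\ldots,\qquad
b=\sqrt{1-t_0^2}\;\rho ,
\]
so that $a^2+b^2=\rho^2$ and $a^2+b^2/2=a$.  On the axis, the function
$e^{-sz}(a-z)^{-s}$ has argument $-s\Theta(y)$, where
\[
\Theta(y)=y-\arctan(y/a).
\]
Let $\sigma$ be the measure $\pi^{-1}|\Theta'(y)|\,dy$ on $(-b,b)$, with total
mass~$|\sigma|$ and potential $L(y)=\int\log|y-t|\,d\sigma(t)$.  It equals
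$\omega_a-dy/\pi$ on~$I_0$ and $dy/\pi-\omega_a$ on~$I_1$.  So
by~(\ref{eq:integrals}),
\begin{equation}
\label{eq:sigma}
\int k\,d\sigma=\frac b\rho-\kappa .
\end{equation}

The approximation will be obtained by prescribing the derivative of
$R(sz)e^{-sz}$.  On the upper half of the axis, this derivative will be
concentrated in $0<y\le b$, where it will have nearly constant argument.  The
first step is to cancel the argument $-s\Theta$ by a polynomial.

\begin{theorem}
\label{thm:phase}
Let $\delta>0$.  For all large~$s$ there is a real polynomial~$N_1$, of degree
at most $(|\sigma|+\delta)s$, such that
\begin{enumerate}
\item $s^{-1}\log|N_1(iy)|\le L(y)+\delta\log(3+|y|)$ for all real~$y$;
\item $s^{-1}\log|N_1(iy)|\ge L(y)-\delta$ for $|y|\le b$;
\item the argument of $N_1(iy)\,e^{-is\Theta(y)}$ tends to zero as
$s\to\infty$, uniformly for $|y|\le b$.
\end{enumerate}
\end{theorem}

\begin{proof}
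In the strip $|x|<a$ let $\Phi(z)=z-\frac12\log[(a+z)/(a-z)]$.  Then
$\Phi(iy)=i\Theta(y)$.  The function $\re\Phi$ is odd in~$x$ and even in~$y$,
and its $x$-derivative on the axis is~$\Theta'$.

Let $\chi$ be a smooth even function with values in $[0,1]$, equal to unity on
$[-b-\eta',b+\eta']$ and to zero outside $[-b-2\eta',b+2\eta']$.  Let $\psi$
be smooth, odd, and concave on $[0,\infty)$, with $\psi(x)=x$ for
$|x|\le\frac12$ and $\psi(x)=1$ for $x\ge2$.  Note that $\int|\psi''|=2$.  For
small $\eta>0$ put
\[
W(x+iy)=\chi(y)\,\re\Phi\bigl(\eta\,\psi(x/\eta)\chi(x)+iy\bigr).
\]
This function is smooth, compactly supported, odd in~$x$, and even in~$y$.  It
equals $\re\Phi$ on the rectangle $\Pi=\{|x|<\eta/2,\ |y|<b+\eta'\}$.  For
fixed~$\eta'$, as $\eta\to0$,
\[
W=O(\eta),\qquad\qquad
\Delta W=\eta^{-1}\psi''(x/\eta)\,\Theta'(y)\chi(y)+O(\eta).
\]

The positive measure $\mu=(2\pi)^{-1}(\Delta W+|\Delta W|)\,dx\,dy$ vanishes
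on~$\Pi$.  Its logarithmic potential~$L_\mu$ is continuous, and is the sum of
$W$ and a function even in both $x$ and~$y$.  So on~$\Pi$ one has
$L_\mu=\re(\Phi+\Psi)$, with $\Psi$ holomorphic, and real on both coordinate
axes.  Up to an error $O(\eta)$ on bounded sets, $L_\mu$~is an average of
horizontal translates, through at most~$2\eta$, of the continuous potential of
$\pi^{-1}|\Theta'|\chi\,dy$.  So if first $\eta'$ and then $\eta$ are taken
small enough, the quantities
\[
\bigl||\mu|-|\sigma|\bigr|,\qquad\qquad
\sup_y\frac{|L_\mu(iy)-L(y)|}{\log(3+|y|)}
\]
will be less than $\delta/4$.  Fix such $\eta',\eta$.

Choose real monic polynomials~$M$ of degree at most $s|\mu|$, with zeros in
the support of~$\mu$, whose zero-counting measures, divided by~$s$, converge
weakly to~$\mu$.  Then $s^{-1}\log|M|\le L_\mu+o(1)$ uniformly on the axis.
This follows from~(\ref{eq:hartogs}) for bounded~$y$, and is immediate for
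large~$y$.  On~$\Pi$ one can write $M=e^{s(\Phi+\Psi+e_s)}$, where $e_s$ is
holomorphic and tends locally uniformly to zero.

The function $f=e^{-se_s}$ is real on~$\mathbb{R}\cap\Pi$, and $|f|^{\pm1}\le
e^{o(s)}$ on a fixed ellipse with foci~$\pm ib$ and its interior.  So if
$\delta'>0$ is fixed, truncating the Chebyshev series of~$f$ at degree
$\lfloor\delta's\rfloor$ gives a real polynomial~$C$ that differs from~$f$ by
an exponentially small amount on the segment $[-ib,ib]$.  Thus $C=f(1+o(1))$
there.  By the extremal property of the Chebyshev polynomials,
$|C(iy)|\le e^{o(s)}(2+2|y|/b)^{\delta's}$ for all~$y$.

Let $N_1=MC$.  On the segment, $N_1=e^{s(\Phi+\Psi)}(1+o(1))$.  This gives the
second and third assertions.  The first, and the bound on the degree, hold if
$\delta'$ is small enough.
\end{proof}

The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}
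\label{thm:attain}
Let\/ $0<\epsilon<\kappa$.  For all large~$s$ there is an L-acceptable
function of order at least $(\kappa-\epsilon)s$, of the form
\[
R(z)=\frac{P(z)}{\bigl(1-z/(as)\bigr)^s},\qquad\deg P<s .
\]
\end{theorem}

\begin{proof}
Let $\lambda=\kappa-\epsilon$, and let $p$ be the odd integer with
$\lambda s\le p<\lambda s+2$.

\smallskip
{\em Zeros on the rest of the axis.}
For $\alpha<1$, let
\[
B_\alpha(\xi)=\frac{\sqrt{1-\alpha}}{\pi(1-\alpha\xi)\sqrt{\xi(1-\xi)}},
\qquad 0<\xi<1 .
\]
This probability density is the balayage onto $[0,1]$ of a unit mass
at~$1/\alpha$ \cite[\S\,II.4]{ST}.  That is, for $0\le\xi\le1$,
\begin{equation}
\label{eq:balayage}
\int_0^1\log|\xi-\xi'|\,B_\alpha(\xi')\,d\xi'
=\log(1-\alpha\xi)-2\log\bigl(1+\sqrt{1-\alpha}\,\bigr).
\end{equation}
Put $\alpha_0=-a^2/b^2$, and let $\tau$ be the measure on $(0,1)$ with density
\[
(1-\epsilon)B_{\alpha_0}-\lambda B_0-\int B_{t^2/b^2}\,d\sigma(t).
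\]
For $|t|<b$ the ratio $B_{t^2/b^2}/B_{\alpha_0}$ increases with~$\xi$, to the
limit $(\rho/b)\,k(t)$.  So by~(\ref{eq:sigma}), the density of~$\tau$ is at
least
\begin{equation}
\label{eq:positive}
\Bigl[1-\epsilon-\frac\rho b\Bigl(\lambda+\frac b\rho-\kappa\Bigr)\Bigr]
B_{\alpha_0}=\epsilon\Bigl(\frac\rho b-1\Bigr)B_{\alpha_0}>0 .
\end{equation}
Its mass is $|\tau|=1-\epsilon-\lambda-|\sigma|$.  For $y>0$ define
\[
V(y)=\lambda\log y+L(y)
+\frac12\int\log\Bigl|1-\frac{\xi'y^2}{b^2}\Bigr|\,d\tau(\xi')
-\frac{1-\epsilon}2\log(a^2+y^2).
\]
In terms of $\xi=b^2/y^2$ the multiples of $\log y$ cancel, and
\[
2V={\rm const}+\int\log|\xi-\xi'|\,d\tau(\xi')
+\int\log\Bigl|1-\frac{t^2\xi}{b^2}\Bigr|\,d\sigma(t)
-(1-\epsilon)\log(1-\alpha_0\xi).
\]
By~(\ref{eq:balayage}), $V$ equals a constant~$V_0$ for $y\ge b$.  When $y$
decreases from~$b$ to $b-d$, the first integral increases by at least a
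positive multiple of~$\sqrt d$, by~(\ref{eq:positive}).  The other terms
change by $O(d\log(1/d))$, since $\sigma$ has a bounded density.  So there are
a closed interval $J\subset(0,b)$ and a number $c>0$ such that $V\ge V_0+3c$
on~$J$.

Choose $\lfloor s|\tau|/2\rfloor$ points $\xi_j\in(0,1)$ so that
$(2/s)\sum_j\delta_{\xi_j}$ converges weakly to~$\tau$, and let
$N_2(z)=\prod_j(1+\xi_jz^2/b^2)$.  Then $N_2(iy)>0$ for $|y|\le b$.  The
function $s^{-1}\log|N_2(iy)|$ tends to the third term of~$V(y)$ uniformly
on~$J$.  It exceeds that term by at most $o(1)$, uniformly for $y\ge b$.  The
latter statement is~(\ref{eq:hartogs}) in the variable $\xi\in[0,1]$, where
the potential of~$\tau$ is continuous by~(\ref{eq:balayage}).

\smallskip
{\em Concentration.}
Take $N_1$ from Theorem~\ref{thm:phase}, with $\delta$ so small that
\[
2\delta\log(3+y)\le c+\frac\epsilon4\log\frac{a^2+y^2}{\rho^2},\qquad y\ge b.
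\]
This entails $\delta\le c/2$ and $\delta\le\epsilon/4$.  For real~$y$ let
\[
G(y)=\frac{y^p\,e^{-isy}\,N_1(iy)\,N_2(iy)}{(a-iy)^s}.
\]
Its argument is $o(1)$, uniformly on $(0,b]$; and since $p$ is odd,
$G(-y)=-\overline{G(y)}$.  If $V_1=V_0-\epsilon\log\rho$, the preceding
estimates give, for large~$s$,
\[
|G|\ge e^{s(V_1+2c)}\ \text{ on }J,\qquad\quad
|G|\le e^{s(V_1+c)}\Bigl(\frac{a^2+y^2}{\rho^2}\Bigr)^{-\epsilon s/4}
\ \text{ on }[b,\infty).
\]
Also $|G|\le y^pe^{O(s)}$ on $[0,b]$, so that $|G|\le e^{sV_1}$ on some fixed
interval $[0,y_1]$, $y_1>0$.  It follows that with $m=\int_0^b|G|\,dy$,
\begin{equation}
\label{eq:concentrate}
\int_b^\infty(1+y)\,|G|\,dy=o(m),\qquad\qquad
\int_0^by\,|G|\,dy\ge(y_1-o(1))\,m .
\end{equation}
Hence the real number
\[
\theta=-\im\int_0^\infty G\,dy\Bigm/\re\int_0^\infty y\,G\,dy
\]
tends to zero.  The function $G_1=(1+i\theta y)\,G$ again has argument $o(1)$
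on $(0,b]$.  By the choice of~$\theta$ the integral
$H=\int_0^\infty G_1\,dy$ is real, and $H=(1+o(1))\,m$.  Since
$G_1(-y)=-\overline{G_1(y)}$, the integral of~$G_1$ over the whole line
vanishes.

\smallskip
{\em Integration.}
Consider
\[
D(z)=\frac{z^p\,(1+\theta z)\,N_1(z)\,N_2(z)}{(a-z)^s}.
\]
Its numerator has degree at most $(1-\epsilon+\delta)s+3\le s-2$, and
$e^{-isy}D(iy)=i^pG_1(y)$.  Closing the contour in the right half-plane shows
that $e^{-sz}D(z)$ has zero residue at~$a$.  Now $D$ is a polynomial in
$(a-z)^{-1}$ without constant term, and
\[
\bigl[e^{-sz}(a-z)^{-j}\bigr]'
=e^{-sz}\bigl[\,j(a-z)^{-j-1}-s(a-z)^{-j}\,\bigr].
\]
By subtracting such derivatives one can reduce $e^{-sz}D$ to a multiple of
$e^{-sz}/(a-z)$, and the multiple must be zero.  So there is a real
polynomial~$\tilde R$ in $(a-z)^{-1}$, of degree less than~$s$ and without
constant term, such that
\begin{equation}
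\label{eq:derivative}
\bigl(e^{-sz}\tilde R\,\bigr)'=-e^{-sz}D,\qquad\qquad
e^{-isy}\tilde R(iy)=i^{p+1}\int_y^\infty G_1 .
\end{equation}

Let $R(z)=\tilde R(z/s)/\tilde R(0)$.  It has the stated form, and by the
first equation in~(\ref{eq:derivative}) its order is at least~$p$.  By the
second,
\[
|R(isy)|=|H-H_y|\,/\,H,\qquad\qquad H_y=\int_0^yG_1 .
\]
If $y\ge b$ this is $o(1)$, by~(\ref{eq:concentrate}).  If $0<y\le b$, then
$H_y$ has argument $o(1)$ and modulus at most $(1+o(1))H$, uniformly in~$y$.
So for large~$s$, $|H_y|^2\le2H\re H_y$, which says that $|R(isy)|\le1$.
Negative~$y$ follow by conjugation, and the left half-plane by the maximum
principle.
\end{proof}

\section{Runge--Kutta methods}
\label{sec:RK}

An $s$-stage Runge--Kutta method, with real matrix~$\mathbf{A}$, weight
vector~$\mathbf{b}$, and abscissae $\mathbf{c}=\mathbf{A}\mathbf{1}$, has the
stability function
\[
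R(z)=1+z\,\mathbf{b}^{T}(\mathbf{I}-z\mathbf{A})^{-1}\mathbf{1}.
\]
The method is A-stable or L-stable according as $R$ is A-acceptable or
L-acceptable.  It is {\em singly implicit\/} if $\mathbf{A}$ has only one
eigenvalue, and {\em singly diagonally implicit\/} if $\mathbf{A}$ is also
lower triangular.  The order of a method, which refers to general nonlinear
systems, cannot exceed that of~$R$.  For singly implicit methods the nonlinear
order conditions turn out to impose no further asymptotic cost.

\begin{theorem}
\label{thm:RK}
The least number of stages of an A-stable Runge--Kutta method of order at
least~$p$, whose matrix has only real eigenvalues, is
$(\kappa^{-1}+o(1))\,p$, where $\kappa^{-1}=1.7919\ldots$.  The same is true
of L-stable singly implicit methods.
\end{theorem}

\begin{remark}
The lower bound applies equally to Rosenbrock methods with real coefficients,
since it depends only on~$R$.  The matrices used for the upper bound are those
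of N{\o}rsett~\cite{Norsett} and Burrage~\cite{Burrage}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:RK}]
The poles of~$R$ are reciprocals of eigenvalues of~$\mathbf{A}$, so the lower
bound follows from Theorem~\ref{thm:main}.

Conversely, let $s=\lceil p/(\kappa-\epsilon)\rceil$, take $R$ from
Theorem~\ref{thm:attain}, and let $\gamma=1/(as)$.  Let the $c_i/\gamma$ be
the zeros of the Laguerre polynomial $\sum_j\binom sj(-x)^j/j!$, which are
real and distinct.  Define $\mathbf{A}$ by
$\mathbf{A}\mathbf{c}^{j-1}=\mathbf{c}^j/j$ for $1\le j\le s$, powers being
taken componentwise.  Then $\mathbf{A}^j\mathbf{1}=\mathbf{c}^j/j!$ for
$j\le s$.  So the vectors $\mathbf{A}^j\mathbf{1}$, $0\le j<s$, form a basis,
and $(\mathbf{I}-\mathbf{A}/\gamma)^s\mathbf{1}=0$.  It follows that $\gamma$
is the only eigenvalue of~$\mathbf{A}$.

Choose $\mathbf{b}$ so that $\mathbf{b}^T\mathbf{A}^{j-1}\mathbf{1}$ is the
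coefficient of~$z^j$ in~$R$, for $1\le j\le s$.  The stability function and
$R$ then agree to order~$s$, and both are polynomials of degree at most~$s$
divided by $(1-\gamma z)^s$.  They are therefore equal.  Finally,
$\mathbf{b}^T\mathbf{c}^{j-1}=1/j$ and
$\mathbf{A}\mathbf{c}^{j-1}=\mathbf{c}^j/j$ for $1\le j\le p$.  By a theorem
of Butcher \cite[Theorem~IV.5.1]{HW}, these conditions imply order at
least~$p$.
\end{proof}

The same stability functions can be realized by triangular matrices, if more
stages are allowed.

\begin{theorem}
\label{thm:SDIRK}
For every $p\ge1$ there is an L-stable singly diagonally implicit Runge--Kutta
method of order at least~$p$, with at most $p^2/2+O(p)$ stages.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:attain} there is an L-acceptable
$R=P(z)/(1-\gamma z)^s$ of order at least~$p$, with $p\le s=O(p)$.  For the
system $y'=f(y)$ and step size~$h$, let $\mathcal{S}(v)=hf(Y)$, where
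$Y=v+\gamma hf(Y)$.  A stage of a singly diagonally implicit method is an
evaluation of~$\mathcal{S}$ at the initial value~$y_0$ plus a linear
combination of earlier evaluations.  The map~$\mathcal{S}$ and its Lipschitz
constant are locally~$O(h)$.  For the linear test equation, $\mathcal{S}$~is
multiplication by $Z=z/(1-\gamma z)$.

Let $a_{ij},b_i$ be the coefficients of the Gauss method with
$\lceil p/2\rceil$ stages, which has order at least~$p$.  Apply to it the
diagonal iteration of van~der Houwen and Sommeijer~\cite{HS}, in the form
\[
k_i^{(0)}=0,\qquad
k_i^{(l+1)}=\mathcal{S}\Bigl(y_0+\sum_ja_{ij}k_j^{(l)}-\gamma k_i^{(l)}\Bigr).
\]
The increments of the Gauss method are a fixed point, and $k^{(l)}$ differs
from them by $O(h^{l+1})$.  So $y_0+\sum_ib_ik_i^{(p)}$ is a method of order
at least~$p$.  Its stability function~$R_0$ is a polynomial in~$Z$ of degree
at most~$p$.  Since $R$ is also a polynomial in~$Z$, and both approximate
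$e^z$ to order~$p$, one has $R-R_0=\sum_{p<l\le s}e_lZ^l$ for certain
real~$e_l$.

Now let $d_1=\mathcal{S}(y_0)$ and $d_{l+1}=\mathcal{S}(y_0+d_l)-d_1$.  Then
$d_l=O(h^l)$ in general, and $d_l=Z^ly_0$ for the test equation.  Adding
$\sum_{p<l\le s}e_ld_l$ to the result of the step preserves order~$p$, and
changes the stability function to~$R$.  At most $p\lceil p/2\rceil+s$ stages
have been used.
\end{proof}

No claim is made that the number of stages in Theorem~\ref{thm:SDIRK} is
minimal.  Nor has the error term in Theorem~\ref{thm:main} been estimated.  It
is not negligible in the degrees now in use, since order~$8$ is attainable
when $s=8$.

\end{document}
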